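\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\SN}{\mathsf{SN}}
\newcommand{\RFC}{\mathsf{RFC}}
\newcommand{\ROC}{\mathsf{ROC}}
\newcommand{\RFE}{\mathsf{RFE}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\Top}{\mathsf{top}}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\Tiled}{\mathsf{tiled}}
\newcommand{\Ttiled}{\mathsf{ttiled}}
\newcommand{\Btiled}{\mathsf{btiled}}
\newcommand{\Feed}{\mathsf{feed}}
\newcommand{\li}{{\lhd}}
\newcommand{\re}{{\rhd}}

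\title{Sparse Tiling through Forward Closures\\
for Relative Termination of String and Term Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geser, Hofbauer and Waldmann prove relative termination of string rewriting
by tiling overlap closures, since the smaller set of forward closures is
unsound for this purpose.
We determine exactly when forward closures are sound: when the weak rules
cannot emit an unbounded supply of symbols.
This holds for all non-duplicating term rewrite systems.
For strings and arbitrary weak rules, we give a start language inside the
overlap closures that yields both their theorem and that of Dershowitz.
We also give a sound and complete tiling that uses the tiles of forward
closures only, and extend it to terms.
As an application, we solve a benchmark that was left open in 2023,
and show that one tiling by overlap closures followed by weights
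fails on it at every width.
\end{abstract}

\section{Introduction}

A termination proof becomes easier when fewer start terms have to be
considered. By a theorem of Dershowitz~\cite{Der81}, a right-linear system $R$
terminates if it terminates on the set $\RFC(R)$ of right-hand sides of its
forward closures.
\emph{Sparse tiling}, due to Geser, Hofbauer and Waldmann~\cite{GHW20},
exploits this for strings. It collects the factors of length $k$, called tiles,
that may occur in the start language, and uses them as semantic
labels~\cite{Zan95,EVW10}. Fewer tiles give fewer labelled rules.

For termination of $R$ relative to $S$, written $\SN(R/S)$, forward closures
are not enough. It is shown in~\cite{GHW20} that, for strings, one may start
from the larger set of right-hand sides of overlap closures~\cite{GKM83}:
\begin{equation}\label{eq:ghw}
  \SN(R/S)\iff \SN(R/S,\ROC(R\cup S)).
\end{equation}
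This enlarges the set of tiles even if $S$ is harmless. For $S=\emptyset$,
statement~\eqref{eq:ghw} is weaker than the theorem of Dershowitz.

We improve on~\eqref{eq:ghw}, and on the tiling method built from it.
Call $S$ \emph{emitting} if one can alternate forever between rewriting with
$S$ and passing to a proper subterm.
\begin{itemize}
\item For non-duplicating term rewrite systems, forward closures characterise
  $\SN(R/S)$ whenever $S$ is not emitting (Theorem~\ref{thm:rfc}).
  This condition is exact: for an emitting $S$ they fail for some $R$
  (Theorem~\ref{thm:exact}). Non-duplication cannot be dropped for either system.
\item For all string rewrite systems, \eqref{eq:ghw} holds with a subset
  $\RFE(R,S)$ in place of $\ROC(R\cup S)$. This subset equals $\RFC(R\cup S)$
  if $S$ is not emitting (Theorem~\ref{thm:rfe}).
\item For all string rewrite systems, emitting or not, the tiles of
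  $\RFC(R\cup S)$ suffice for a sound and complete transformation, once
  we add rules that read letters from an unlabelled copy of $S$
  (Theorem~\ref{thm:tiling}). This extends to terms, for left-linear $R$
  and linear $S$ (Theorem~\ref{thm:termtiling}).
\end{itemize}
All of these follow from Theorem~\ref{thm:layer}, which describes infinite
derivations of arbitrary term rewrite systems.
In Section~\ref{sec:bench} we prove $\SN(aa\to\epsilon\,/\,abb\to abbba)$.
This is one of the two smallest two-letter systems left unsolved in the
enumeration of Hofbauer and Waldmann~\cite{HW23}, and we know of no later proof.

The most recent treatment of forward closures is by Thiemann, Hofbauer,
Le~Huitouze and Waldmann~\cite{THLW26}. They formalise the theorem of
Dershowitz for right-linear systems, and for locally confluent overlay systems,
and they consider standard termination.
Their proof simulates a derivation by narrowing, without reordering its steps,
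and Section~\ref{sec:layer} follows this pattern.
Our closures are linearised after each step. This lets us pass from
right-linear to non-duplicating systems, which appears to be new even for
$S=\emptyset$.

If $S$ terminates, then $\SN(R/S)$ is just $\SN(R\cup S)$, so forward closures
apply, as recommended in~\cite{HW23}. Our interest is in non-terminating $S$.
Dependency pairs have been adapted to relative termination, for
non-duplicating $S$, by Iborra et al.~\cite{INVY17} and by Kassing, Vartanyan
and Giesl~\cite{KVG24}. The latter single out the duplication and the creation
of redexes by weak rules as the difficult cases.
We borrow the word ``emitting'' from the $R$-emitting loops described
in~\cite{HW23}, but our notion depends on $S$ alone.

\section{Motivating Examples}\label{sec:motiv}

\subsection{Consuming Letters}
A forward closure grows by consuming letters to its right.
In a minimal counterexample to standard termination, these letters run out.
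Now take $R=\{ab\to a\}$ and $S=\{c\to bc\}$, the counterexample of~\cite{GHW20}.
The set $\RFC(R\cup S)=\{a\}\cup b^+c$ contains no $R$-redex,
yet there is the loop $ac\to_S abc\to_R ac$.
The part $a$ still behaves like a forward closure, and consumes one $b$ per round.
But the letters do not run out, because $c$ emits new ones.
We will see that, in the absence of duplication, nothing else can go wrong.

\subsection{Feeding a Closure}
Let $R=\{ab\to ba\}$ and $S=\{c\to acd\}$. This $S$ is emitting.
The set $\ROC(R\cup S)$ contains $bbabaa$, so $ab$ is one of its tiles.
In contrast, $\RFC(R\cup S)=b^+a\cup\{a^ncd^n\mid n\ge1\}$ has the 2-tiles
\[
 T=\{\li b,\ bb,\ ba,\ a\re,\ \li a,\ aa,\ ac,\ cd,\ dd,\ d\re\},
\]
where $\li$ and $\re$ mark the ends. No $R$-redex can be covered by $T$.

We tile only the forward closure, and keep the letters to its right as primed
letters. These are rewritten by the weak rule $c'\to a'c'd'$.
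The only strict rules are those that consume a primed letter:
\[
 [\li a,a\re]\,b'\to[\li b,ba,a\re],\qquad [ba,a\re]\,b'\to[bb,ba,a\re].
\]
No rule creates $b'$, so these rules apply finitely often.
By Theorem~\ref{thm:tiling}, this proves $\SN(R/S)$.
For the previous example, the same construction yields
$[\li a,a\re]\,b'\to[\li a,a\re]$ and $c'\to b'c'$, and so it keeps the loop.

\section{Preliminaries}

Signatures and rewrite systems are finite, and $\Var(r)\subseteq\Var(\ell)$ for
each rule $\ell\to r$. A rule is \emph{duplicating} if some variable occurs
more often in $r$ than in $\ell$.
We identify the string $a_1\dots a_n$ with the term $a_1(\dots a_n(x)\dots)$.
The leftmost letter is thus the root, opposite to the convention of~\cite{GHW20}.
Left-hand sides are not variables, with one exception: a string rewrite system
may have rules $\epsilon\to r$.

Throughout, $U=R\cup S$. A $U$-step is an \emph{$R$-step} if its rule is in $R$.
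A term is \emph{wild} if it starts a $U$-derivation with infinitely many
$R$-steps, and \emph{tame} otherwise. Reducts and subterms of tame terms are tame.
We write $\SN(R/S,L)$ if all terms in $L$ are tame, and $\SN(R/S)$ if all terms are.

Let $\lin(t)$ arise from $t$ by replacing the variable occurrences with
distinct fresh variables. We consider linear terms up to renaming.
A position $p$ of a term $s$ is \emph{active} for $\ell$ if $s|_p$ is not a
variable, or if $\ell$ is a variable.

\begin{definition}
Let $s$ be linear, let $\ell\to r$ be a rule of $U$ renamed apart from $s$,
and let $p$ be active for $\ell$. If $\mu$ is a most general unifier of $s|_p$
and $\ell$, we write $s\leadsto\lin(s[r]_p\mu)$.
The set $\RFC(U)$ is the least set that contains $\lin(r)$ for each right-hand
side $r$ of $U$ and is closed under $\leadsto$.
\end{definition}

For right-linear $U$, the term $s[r]_p\mu$ is already linear~\cite{THLW26},
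so $\RFC(U)$ is the usual set. For strings, it is the least set $X$ such that
\begin{itemize}
\item[(F1)] $X$ contains the right-hand sides of $U$;
\item[(F2)] $X$ is closed under $\to_U$;
\item[(F3)] if $t\ell_1\in X$ and $(\ell_1\ell_2\to r)\in U$ with
  $\ell_1,\ell_2\ne\epsilon$, then $tr\in X$.
\end{itemize}
By the characterisation proved in the appendix of~\cite{GHW20}, $\ROC(U)$ is
the least set $X$ that satisfies (F1)--(F3) and
\begin{itemize}
\item[(O1)] if $\ell_2v\in X$ and $(\ell_1\ell_2\to r)\in U$ with
  $\ell_1,\ell_2,v\ne\epsilon$, then $rv\in X$;
\item[(O2)] if $t\ell_1\in X$, $\ell_2v\in X$ and $(\ell_1w\ell_2\to r)\in U$
  with $t,\ell_1,\ell_2,v\ne\epsilon$, then $trv\in X$.
\end{itemize}
Together, (F1), (F3), (O1) and (O2) give the following rule.
\begin{itemize}
\item[$(*)$] Let $(\ell_1w\ell_2\to r)\in U$ with $\ell_1,\ell_2\neq\epsilon$.
  Suppose that $t=\epsilon$ or $t\ell_1\in\ROC(U)$, and that $v=\epsilon$ or
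  $\ell_2v\in\ROC(U)$. Then $trv\in\ROC(U)$.
\end{itemize}

We write $s\sqsupset t$ if $t$ is a proper subterm of $s$.
For strings, this means a proper suffix.

\begin{definition}
A term $t_0$ \emph{emits} if there is an infinite sequence
$t_0\to_S^*\cdot\sqsupset t_1\to_S^*\cdot\sqsupset t_2\cdots$.
The system $S$ is \emph{emitting} if some term emits.
\end{definition}

An emitting term has $S$-reducts of unbounded depth.
Hence $S$ is not emitting if each term has finitely many $S$-reducts.
This covers terminating systems, length-preserving systems, and associativity
and commutativity. The system $\{c\to cb\}$ has unbounded reducts and is still
not emitting.

\section{Layered Derivations}\label{sec:layer}

A \emph{layered term} is a pair $(s,\sigma)$ of a linear term and a
substitution, and it represents $s\sigma$.
We call $s$ the \emph{cap}, and the terms $x\sigma$ for $x\in\Var(s)$ the
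\emph{supply terms}.
A step $s\sigma\to_U t$, with rule $\ell\to r$ at position $p$, determines a
layering $(s',\sigma')$ of $t$ as follows.

The step is a \emph{cap step} if $p$ is a position of $s$ that is active for $\ell$.
Rename the rule apart, and let $(s\sigma)|_p=\ell\tau$.
Then $\sigma\cup\tau$ unifies $s|_p$ and $\ell$, so it factors as $\mu\delta$
through a most general unifier $\mu$. We have
\begin{equation}\label{eq:step}
  s\mu=s[\ell]_p\mu\ \to_U\ s[r]_p\mu
  \qquad\text{and}\qquad t=s[r]_p\mu\delta .
\end{equation}
Put $s'=\lin(s[r]_p\mu)$, and choose $\sigma'$ with $s'\sigma'=t$.
Thus $s\leadsto s'$.
The cap step is \emph{consuming} if $x\mu$ is not a variable for some $x\in\Var(s)$.

Any other step rewrites one supply term. We call it a \emph{supply step},
and keep the cap.
In this way, each derivation from $s\sigma$ becomes a \emph{layered derivation}.

\begin{lemma}\label{lem:origin}
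After a cap step, each supply term has the form $(x\sigma)|_\pi$, where
$x\in\Var(s)$ and $\pi$ is a variable position of $x\mu$.
If the rule is not duplicating, then distinct variables of $s'$ can be assigned
distinct pairs $(x,\pi)$.
\end{lemma}
\begin{proof}
The new supply terms are the terms $y\delta$, one for each occurrence of a
variable $y$ in $s[r]_p\mu$.
By~\eqref{eq:step}, $y$ also occurs in $s\mu$, and it occurs there at least as
often if the rule is not duplicating.
Since $s$ is linear, the occurrences of $y$ in $s\mu$ correspond to the pairs
$(x,\pi)$ with $(x\mu)|_\pi=y$. For such a pair, $(x\sigma)|_\pi=y\delta$.
\end{proof}

\begin{lemma}\label{lem:supply}
Consider a layered derivation whose initial supply terms are tame.
If only finitely many cap steps use duplicating rules, then only finitely many
supply steps are $R$-steps.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:origin}, all supply terms in the derivation are tame.
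So we may drop a finite prefix, and assume that no cap step uses a duplicating rule.
Let $h_0$ be the tuple of initial supply terms.
We construct tuples $h_n$ in which the supply terms at time $n$ occur at
pairwise parallel positions.
For a supply step, obtain $h_{n+1}$ by performing the same step in the
corresponding occurrence.
For a cap step, put $h_{n+1}=h_n$. Lemma~\ref{lem:origin} provides the new
occurrences, which are parallel because distinct variable positions of $x\mu$ are.
Hence the supply steps form derivations from the finitely many tame components
of $h_0$.
\end{proof}

\begin{theorem}\label{thm:layer}
Let $R$ and $S$ be arbitrary. Then $\SN(R/S)$ fails if and only if there is a
layered derivation with infinitely many $R$-steps, and with all caps in
$\RFC(U)$, such that
\begin{enumerate}
\item infinitely many cap steps use a rule of $R$ or a duplicating rule of $S$;
\item if $U$ is non-duplicating, then only finitely many supply steps are $R$-steps.
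\end{enumerate}
If no left-hand side is a variable, then the first cap can be taken to be
$\lin(r)$ for a right-hand side $r$.
\end{theorem}
\begin{proof}
The ``if'' part is trivial. For the converse, it suffices to find a wild term
$s\sigma$ with $s\in\RFC(U)$ and with tame supply terms.
Indeed, layer a derivation from $s\sigma$ that has infinitely many $R$-steps.
All its caps are in $\RFC(U)$, and Item~2 is Lemma~\ref{lem:supply}.
If Item~1 failed, there would be finitely many $R$-steps in the cap and, by the
same lemma, finitely many in the supply.

Suppose that no left-hand side is a variable.
Take a wild term whose proper subterms are tame, and a derivation from it with
infinitely many $R$-steps. This derivation has a root step.
Let $\ell\tau\to r\tau$ be the first one.
For $x\in\Var(\ell)$, the term $x\tau$ is a subterm of a reduct of a tame
argument, so it is tame.
Take $s=\lin(r)$, and $\sigma$ with $s\sigma=r\tau$.

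It remains to treat string rewrite systems with empty left-hand sides.
If $\epsilon$ is wild, then so is some right-hand side. Take it as the cap,
with empty supply. Then every step is a cap step, and the claim holds directly.
Otherwise, let $au$ be a shortest wild string, where $a$ is a letter, and follow
a derivation from it with infinitely many $R$-steps.
Until this occurrence of $a$ is part of a redex, the current string is $ga\hat u$,
with $\epsilon\to_U^*g$ and $u\to_U^*\hat u$.
As $\epsilon$ and $u$ are tame, a step involving $a$ must occur. It has the form
\[
  t\ell_1a\ell_2v\to_U trv,\qquad\text{where } g=t\ell_1 \text{ and } \hat u=\ell_2v .
\]
The string $v$ is tame, and we claim that $tr\in\RFC(U)$.
If $\ell_1=\epsilon$, then $r\to_U^*gr=tr$, so (F1) and (F2) apply.
Otherwise, $g$ is a non-empty reduct of $\epsilon$. Then $g\in\RFC(U)$, and (F3) applies.
Take the cap $tr$ with supply $v$.
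\end{proof}

String rules are not duplicating. Dropping a finite prefix of the derivation,
we obtain the following form of the theorem.

\begin{corollary}\label{cor:strings}
Let $R$ and $S$ be string rewrite systems for which $\SN(R/S)$ fails.
Then there is an infinite sequence of pairs of strings $(s_n,u_n)$ with
$s_n\in\RFC(U)$, in which each step has one of the forms
\begin{itemize}
\item[\textup{(i)}] $s_n\to_U s_{n+1}$ and $u_{n+1}=u_n$;
\item[\textup{(ii)}] $s_n=t\ell_1$, $u_n=\ell_2u_{n+1}$ and $s_{n+1}=tr$, where
  $(\ell_1\ell_2\to r)\in U$ and $\ell_1,\ell_2\ne\epsilon$;
\item[\textup{(iii)}] $s_{n+1}=s_n$ and $u_n\to_S u_{n+1}$.
\end{itemize}
Infinitely many steps of the forms \textup{(i)} and \textup{(ii)} use a rule of $R$.
\end{corollary}

\section{Relative Termination Proofs via Forward Closures}\label{sec:rfc}

Fix a variable $z$, and let $t^z$ arise from $t$ by replacing all variables with $z$.

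\begin{theorem}\label{thm:rfc}
Let $R$ and $S$ be non-duplicating, and let $S$ be not emitting. Then
\[ \SN(R/S)\iff\SN(R/S,\RFC(R\cup S)^z). \]
If $R\cup S$ is right-linear, this also holds with $\RFC(R\cup S)$ in place of
$\RFC(R\cup S)^z$.
\end{theorem}
\begin{proof}
Suppose that $\SN(R/S)$ fails, and take the derivation of Theorem~\ref{thm:layer}.
After dropping a prefix, all supply steps use rules of $S$, and infinitely many
cap steps are $R$-steps.

The relation $\to_S^*\cdot\sqsupset$ is well-founded, so we can define ordinals
\[ \rk(t)=\sup\{\rk(u)+1\mid t\to_S^*\cdot\sqsupset u\}. \]
Then $t\to_S u$ implies $\rk(t)\ge\rk(u)$, and $t\sqsupset u$ implies $\rk(t)>\rk(u)$.
Consider the multiset of ranks of the supply terms, in the well-founded
multiset order~\cite{DM79}. A supply step does not increase it.
By Lemma~\ref{lem:origin}, a cap step replaces $x\sigma$ by at most one copy of
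itself if $x\mu$ is a variable, and by finitely many proper subterms otherwise.
So no cap step increases the multiset, and each consuming step decreases it.
Hence there are only finitely many consuming steps.

After the last one, each unifier $\mu$ maps $\Var(s)$ to variables.
By~\eqref{eq:step},
\[ s^z=(s\mu)^z\to_U(s[r]_p\mu)^z=(s')^z, \]
using the rule of the cap step. Supply steps do not change the cap.
So $s^z$ is wild for some cap $s$.

If $U$ is right-linear, then $s[r]_p\mu$ is linear, and its variables occur in $s\mu$.
After the last consuming step, the number of variables of the cap therefore
never increases, and it decreases whenever $\mu$ identifies two of them.
So eventually each $\mu$ is a renaming on $\Var(s)$.
From then on the caps themselves form a derivation, up to renaming.
\end{proof}

The condition on $S$ is the weakest possible.

\begin{theorem}\label{thm:exact}
Let $S$ be non-duplicating, with no variable as a left-hand side.
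Suppose that the signature $\Sigma$ has a unary symbol $e$ that does not occur in $S$.
Then the following are equivalent.
\begin{enumerate}
\item $S$ is not emitting.
\item For every non-duplicating $R$, we have
  $\SN(R/S)\iff\SN(R/S,\RFC(R\cup S)^z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item~1 implies Item~2 by Theorem~\ref{thm:rfc}.
For the converse, suppose that $t_0$ emits, and let
\[ R=\{\,e(f(x_1,\dots,x_n))\to e(x_i)\mid f\in\Sigma,\ 1\le i\le n\,\}. \]
From $t_j\to_S^*\cdot\sqsupset t_{j+1}$ we get
$e(t_j)\to_S^*\cdot\to_R^+e(t_{j+1})$, so $e(t_0)$ is wild.
The term $e(x)$ narrows only to itself, and the terms in $\RFC(S)$ do not contain $e$.
Hence $\RFC(R\cup S)\subseteq\{e(x)\}\cup\RFC(S)$.
Now $e(z)$ is a normal form, and no reduct of a term in $\RFC(S)^z$ contains $e$.
So all terms in $\RFC(R\cup S)^z$ are tame, and Item~2 fails.
\end{proof}

If all symbols are unary, this $R$ is a string rewrite system.
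So the equivalence also holds within string rewriting.
The remaining ingredients of Theorem~\ref{thm:rfc} are needed as well.

\begin{example}[Duplication in $R$]
Take $S=\emptyset$ and $R=\{f(0,1,x)\to f(x,x,x),\ c\to0,\ c\to1\}$,
a variant of Toyama's example~\cite{Toy87}.
Then $\RFC(R)^z=\{f(z,z,z),0,1\}$ consists of normal forms, but $f(0,1,c)$ is wild.
\end{example}

\begin{example}[Duplication in $S$]\label{ex:dup}
Take $R=\{a\to b\}$ and $S=\{f(x,y)\to f(x,x)\}$.
The system $S$ does not increase depth, so it is not emitting.
We have $\RFC(R\cup S)=\{b,f(x,y)\}$, so no cap step can be an $R$-step.
Still, $f(a,a)\to_R f(a,b)\to_S f(a,a)$.
This also shows why Theorem~\ref{thm:layer} has to count the duplicating rules of $S$.
\end{example}

\begin{example}[Linearisation]
The system $\{f(0,1,x,x,x)\to f(x,x,x,c,c),\ c\to0,\ c\to1\}$ is
non-duplicating, and it loops from $f(c,c,c,c,c)$.
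Without linearisation, the right-hand sides of its forward closures are $0$, $1$,
and the reducts of $f(x,x,x,c,c)$. All of these terminate.
With linearisation, we get $f(x_1,x_2,x_3,c,c)\leadsto f(c,c,c,c,c)$.
\end{example}

\section{Forward Closures with Emitters}\label{sec:rfe}

We return to strings, and allow $S$ to emit.
Rules (O1) and (O2) can then be replaced by a single restricted rule.
Its second premise is built from weak rules only, and it must be able to emit.

\begin{definition}
Let $Q$ be the set of strings in $\ROC(S)$ that emit.
The set $\RFE(R,S)$ is the least set $X$ that satisfies (F1)--(F3) for
$U=R\cup S$, and
\begin{itemize}
\item[(E)] if $t\ell_1\in X$, $\ell_2v\in Q$ and $(\ell_1w\ell_2\to r)\in U$
  with $\ell_1,\ell_2\ne\epsilon$, then $trv\in X$.
\end{itemize}
\end{definition}

By $(*)$ and $\ROC(S)\subseteq\ROC(U)$, we have
\[ \RFC(R\cup S)\subseteq\RFE(R,S)\subseteq\ROC(R\cup S). \]
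If $S$ is not emitting, then $Q=\emptyset$, and the first inclusion is an equality.
It can be an equality for emitting $S$ as well: in the second example of
Section~\ref{sec:motiv}, no string of $Q$ starts with $b$, so (E) never applies.

\begin{theorem}\label{thm:rfe}
For all string rewrite systems $R$ and $S$,
\[ \SN(R/S)\iff\SN(R/S,\RFE(R,S)). \]
\end{theorem}

This implies both~\eqref{eq:ghw} and the theorem of Dershowitz for strings.
For the proof, we split a derivation into independent parts.
The idea is from~\cite{GZ99,GHW20}. We need the following precise version,
which allows empty sides of rules.

\begin{lemma}\label{lem:split}
For each infinite derivation $h_0\to_S h_1\to_S\cdots$ there are numbers $N,m$
and factorisations $h_n=b_{1,n}\cdots b_{m,n}$ for $n\ge N$ with these properties.
From time $N$ on, each step rewrites one factor and keeps the others.
A factor that is rewritten after time $N$ lies in $\ROC(S)\cup\{\epsilon\}$ at
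all times $n\ge N$.
\end{lemma}
\begin{proof}
We maintain a factorisation of $h_n$ into \emph{old letters} and \emph{blocks}.
Each block lies in $\ROC(S)\cup\{\epsilon\}$, there is at least one block, and
each old letter has a block on either side.
Initially all letters are old, with empty blocks between them and at both ends.

If a redex lies within a block, we rewrite that block.
The result lies in $\ROC(S)$ by (F1) or (F2).
An empty redex always lies within some block.
For any other step, take the shortest interval of factors that covers the redex,
and replace it by one block, the result of the step.
If the interval is a single old letter, the new block is a right-hand side.
Otherwise its first factor is $t\ell_1$, its last factor is $\ell_2v$, and the
rule is $\ell_1w\ell_2\to r$ with $\ell_1,\ell_2\ne\epsilon$.
If $t\ne\epsilon$, then $t\ell_1$ is not a letter, so it lies in $\ROC(S)$.
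The same holds for $v$ and $\ell_2v$. Hence $trv\in\ROC(S)$ by $(*)$.

Each step of the second kind decreases the number of factors plus the number of
old letters. Choose $N$ after the last such step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rfe}]
Suppose that $\SN(R/S)$ fails, and take the sequence $(s_n,u_n)$ of
Corollary~\ref{cor:strings}.
If form (ii) occurs finitely often, then some $s_n\in\RFC(U)$ is wild, and we are done.
So assume that it occurs infinitely often.

\emph{Finding the emitter.}
Let $c_n$ be the concatenation of the strings $\ell_2$ consumed before time $n$,
and let $h_n=c_nu_n$.
Steps (i) and (ii) keep $h_n$. A step (iii) is an $S$-step on $h_n$, to the
right of the prefix $c_n$.
Since $|c_n|$ is unbounded, there are infinitely many steps (iii).
Apply Lemma~\ref{lem:split} to the $h_n$, ignoring repetitions.
Let $j$ be the least index of a factor that is rewritten infinitely often,
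and put $q_n=b_{j,n}$.
Increase $N$ so that the factors to the left of $j$ are no longer rewritten.
Let $g$ be their concatenation, and increase $N$ further so that $|c_N|>|g|$.

For $n\ge N$, the string $c_n$ is a prefix of $gq_n$.
To see this, let $n'\ge n$ be the next time at which factor $j$ is rewritten.
That redex lies within $q_{n'}=q_n$, and to the right of $c_{n'}$, which extends $c_n$.
So we can write $gq_n=c_nv_n$, where $v_n$ is a prefix of $u_n$.

From time $N$ on, a step (i) keeps $v_n$, and a step (ii) has $v_n=\ell_2v_{n+1}$.
A step (iii) either has $v_n\to_S v_{n+1}$, or it takes place to the right of
factor $j$ and keeps $v_n$.
Omitting the latter steps, we see that $s_Nv_N$ is wild and that $v_N$ emits.
Put $q=q_N$. Since $|c_N|>|g|$, we have $q\sqsupset v_N$.
So $q$ is not empty, and it emits. By Lemma~\ref{lem:split}, $q\in Q$.

\emph{Attaching it.}
Start from the pair $(s_0,gq)$, and replay the steps (i) and (ii) before time
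$N$, skipping the steps (iii).
This is possible, because together they consume exactly the prefix $c_N$ of $gq$.
The replay ends in $(s_N,v_N)$, so every string on the way is wild.
Consider the step that consumes the first letter of $q$.
Its cap is some $s_i=t\ell_1\in\RFC(U)$.
It consumes $w\ell_2$, where $w$ is a suffix of $g$ and $q=\ell_2v$ with
$\ell_2\ne\epsilon$.
Its rule is $\ell_1w\ell_2\to r$, and the resulting wild string is $trv$.
By (E), this string lies in $\RFE(R,S)$.
\end{proof}

\section{Tiling for Relative Termination}\label{sec:tiling}

\subsection{Strings}

We use the tiled rules of~\cite{GHW20}. Fix $k\ge1$ and end markers
$\li,\re\notin\Sigma$.
Let $\Tiled_k(w)$ be the sequence of the factors of length $k$ of $w$, read from
left to right. For $w\in\Sigma^*$, let $\Btiled_k(w)=\Tiled_k(\li^{k-1}w\re^{k-1})$.
The letters of these sequences are the \emph{tiles}.
For a set $T$ of tiles, $\Lang(T)=\{w\in\Sigma^*\mid\Btiled_k(w)\in T^*\}$.
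Below, $x\in\li^*\Sigma^*$ and $y\in\Sigma^*\re^*$ range over strings of length $k-1$.

For a string rewrite system $V$, the system $\Btiled_T(V)$ consists of the rules
\[ \Tiled_k(x\ell y)\to\Tiled_k(xry),\qquad(\ell\to r)\in V, \]
that use tiles from $T$ only. We add a second kind of rule.

\begin{definition}
Let $\Sigma'$ be a primed copy of $\Sigma$, and let $w'$ and $S'$ be the copies
of $w$ and $S$. The system $\Feed_T(V)$ consists of the rules
\[
 \Tiled_k(x\ell_1\re^{k-1})\,\ell_2'\ \to\ \Tiled_k(xr\re^{k-1}),
 \qquad(\ell_1\ell_2\to r)\in V,\quad\ell_1,\ell_2\ne\epsilon,
\]
whose tiles are all in $T$.
\end{definition}

\begin{theorem}\label{thm:tiling}
Let $R$ and $S$ be any string rewrite systems, and let $T$ be a set of tiles.
\begin{enumerate}
\item If $\RFE(R,S)\subseteq\Lang(T)$, then
  $\SN(R/S)\iff\SN(\Btiled_T(R)/\Btiled_T(S))$.
\item If $\RFC(R\cup S)\subseteq\Lang(T)$, then $\SN(R/S)$ is equivalent to
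\[
 \SN\bigl(\Btiled_T(R)\cup\Feed_T(R)\ \big/\ \Btiled_T(S)\cup\Feed_T(S)\cup S'\bigr).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Map each tile to its last letter if that letter is in $\Sigma$, and to
$\epsilon$ otherwise. Map $a'$ to $a$.
This homomorphism turns each step of a new system into a step with the
underlying rule of $R$ or $S$. So $\SN(R/S)$ implies the right-hand sides.

For the converse, note that
\[
 \Btiled_k(t\ell v)=\Tiled_k(\li^{k-1}t)\ \Tiled_k(x\ell y)\ \Tiled_k(v\re^{k-1}),
\]
where $x$ is the suffix of $\li^{k-1}t$ and $y$ is the prefix of $v\re^{k-1}$,
both of length $k-1$.
Thus a step between two strings of $\Lang(T)$ becomes a step with a tiled copy
of its rule.

Suppose that $\SN(R/S)$ fails.
For Item~1, Theorem~\ref{thm:rfe} gives a wild string in $\RFE(R,S)$.
By (F2), its derivations stay in $\Lang(T)$, so they can be tiled.
For Item~2, map the pairs $(s_n,u_n)$ of Corollary~\ref{cor:strings} to the
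strings $\Btiled_k(s_n)\,u_n'$. Every $s_n$ is in $\Lang(T)$.
Steps (i), (ii) and (iii) become steps of $\Btiled_T(U)$, $\Feed_T(U)$ and $S'$,
respectively. Infinitely many of them are strict.
\end{proof}

The set $\Lang(T)$ need not be closed under rewriting.
Every set of tiles that covers $\ROC(R\cup S)$ is admissible in Item~1, so the
transformation of~\cite{GHW20} is a special case.
Any smaller admissible set gives a subsystem of its output.
Item~2 needs no knowledge of overlap closures or of emitters.
Its tiles can be computed by the completion that~\cite{GHW20} uses for standard
termination.

\begin{algorithm}[Tiling for RFC, relative version]\label{alg}\hfill
\begin{itemize}
\item Specification:
  \begin{itemize}
  \item Input: String rewrite systems $R,S$ and a number $k$.
  \item Output: Systems $R_1,S_1$ with $\SN(R/S)\iff\SN(R_1/S_1)$.
  \end{itemize}
\item Implementation:
  Let $F$ be the set of all tiles.
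  Start with the set $T$ of the tiles of $\Btiled_k(r)$, for the right-hand
  sides $r$ of $U$.
  Whenever $T$ contains all tiles on the left of a rule in
  $\Btiled_F(U)\cup\Feed_F(U)$, add the tiles on its right.
  When $T$ is stable, output the systems of Item~2 of Theorem~\ref{thm:tiling}.
  If $S$ is known not to emit, output those of Item~1 instead.
\end{itemize}
\end{algorithm}
\begin{proof}
The loop halts because $F$ is finite.
An application of (F2) or (F3) replaces the tiles on the left of one such rule
by the tiles on its right. By induction, $\RFC(U)\subseteq\Lang(T)$.
Now apply Theorem~\ref{thm:tiling}, recalling that $\RFE(R,S)=\RFC(U)$ if $S$
is not emitting.
\end{proof}

\subsection{Terms}

Let $R$ be left-linear and $S$ linear, with no variable as a left-hand side.
The system $R$ may be duplicating, and $S$ may be emitting.
We add unary symbols $\li$ and $\#$, and a primed copy of the signature.
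A layered term $(s,\sigma)$ is \emph{encoded} as $\li^{k-1}(s)$, with each
variable $x$ replaced by $\#((x\sigma)')$.
Supply steps act on the encoding by the rules of the primed copy $U'$ of $U$.

Take a rule $\ell\to r$, and a set $\Pi$ of pairwise parallel positions of
$\ell$ that are neither the root nor variable positions.
Replace $\ell|_\pi$ by $\#((\ell|_\pi)')$ for each $\pi\in\Pi$.
In $r$, replace $x$ by $\#(x)$ for each variable $x$ that occurs in $\ell$ below $\Pi$.
The result is a \emph{cut rule}.
Since $\ell$ is linear, a cap step at $p$ acts on the encoding by the cut rule for
\[ \Pi=\{\pi\mid \ell|_\pi\text{ is not a variable, and }s|_{p\pi}\text{ is a variable}\}. \]

Put $\Top_0(t)=\square$. For $j>0$ and $f\in\Sigma\cup\{\li\}$, put
\[
 \Top_j(\#(u))=\#,\qquad
 \Top_j(f(t_1,\dots,t_n))=f(\Top_{j-1}(t_1),\dots,\Top_{j-1}(t_n)).
\]
In an encoded term, label each occurrence of a symbol from $\Sigma\cup\{\li\}$
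by $\Top_k$ of the subterm at that occurrence. These labels are the tiles.
For $k=2$, this is root labelling~\cite{SM08}.

A \emph{tiled rule} arises from a cut rule in three steps.
First, put both sides into one context over $\Sigma\cup\{\li\}$, consisting of
a path of $k-1$ symbols whose other arguments are fresh variables.
Next, choose a value of $\Top_{k-1}$ for each variable that is not below $\#$.
Finally, label both sides according to these values.

Let $T$ be the least set of tiles with the following two properties.
It contains the labels of the encodings of layered terms with cap $\lin(r)$,
for the right-hand sides $r$ of $U$. (These labels do not depend on the supply.)
If it contains all labels on the left of a tiled rule, then it contains those
on the right.
This set is finite, and it is computed by completion as before.
For $V\subseteq U$, let $\Ttiled_T(V)$ consist of the tiled rules that stem
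from $V$ and have all their labels in $T$.

\begin{theorem}\label{thm:termtiling}
For left-linear $R$ and linear $S$ without variables as left-hand sides,
\[ \SN(R/S)\iff\SN\bigl(\Ttiled_T(R)\ \big/\ \Ttiled_T(S)\cup U'\bigr). \]
\end{theorem}
\begin{proof}
Erase the labels, the primes, and the symbols $\li$ and $\#$.
This turns each step of the new system into a $U$-step, and each strict step
into an $R$-step. So $\SN(R/S)$ implies the right-hand side.

If $\SN(R/S)$ fails, take the derivation of Theorem~\ref{thm:layer}, starting
with a cap $\lin(r)$.
As $S$ is non-duplicating, infinitely many cap steps are $R$-steps.
Encode and label all its terms.
A supply step changes no label, and becomes a $U'$-step.
A cap step has at least $k-1$ symbols above its redex, thanks to the padding by $\li$.
A label depends only on the symbols at distance less than $k$ below it.
So the step keeps all labels outside the redex and its $k-1$ nearest ancestors,
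and subterms matched by variables keep their labels too.
It therefore becomes a step with a tiled rule.
By induction, all labels lie in $T$, so that rule belongs to $\Ttiled_T(U)$.
\end{proof}

Note that the unlabelled copy of $R$ is weak in the new problem.
The only strict rules are those labelled by tiles from $T$.

\section{Evaluation on a Benchmark}\label{sec:bench}

In this section, $R=\{aa\to\epsilon\}$ and $S=\{abb\to abbba\}$,
a problem left unsolved in~\cite{HW23}.
The system $S$ does not terminate, and $abbb$ has $S$-reducts of unbounded length.

\begin{proposition}
$\SN(R/S)$ holds.
\end{proposition}
\begin{proof}
We first show that $S$ is not emitting.
Write a string as a power of $b$ followed by \emph{groups} $ab^n$, with $n\ge0$ maximal.
An $S$-step replaces a group $ab^n$ with $n\ge2$ by the two groups $ab^3$ and $ab^{n-2}$.
Suppose that a sequence of $S$-steps and deletions of the first letter has
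infinitely many deletions.
Add up the exponents $n$ of all groups with $n=2$ or $n\ge4$.
This sum never increases, and each $S$-step on such a group decreases it.
So eventually all $S$-steps have the form $ab^3\to ab^3\,ab$.
From then on the number of groups $ab^3$ does not increase, so it becomes constant.
Consider the prefix in front of the first such group, or the whole string if
there is none.
This prefix is kept by $S$-steps and shortened by each deletion, a contradiction.

Next, the language $K=\{ab,abbb\}^*\{\epsilon,a\}$ satisfies (F1)--(F3).
It contains $\epsilon$ and $abbba$.
It has no factor $aa$, and an $S$-step replaces a group $abbb$ by $abbb\,ab$.
Rule (F3) deletes a final $a$, or replaces a final group $a$ or $ab$ by $abbb\,a$.
Hence $\RFC(R\cup S)\subseteq K$, and no derivation from $K$ has an $R$-step.
Theorem~\ref{thm:rfc} gives the claim.
\end{proof}

In terms of Theorem~\ref{thm:tiling}, the 2-tiles of $K$ already give
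$\Btiled_T(R)=\emptyset$.
We compare this with tiling by overlap closures.
\emph{Removal by weights} assigns non-negative weights to the tiles such that no
remaining rule increases the total weight, and deletes the rules that decrease it.

\begin{proposition}
Let $k$ be arbitrary, and let $\ROC(R\cup S)\subseteq\Lang(T)$.
Then no sequence of removals by weights deletes all strict rules of
$\Btiled_T(R)/\Btiled_T(S)$.
\end{proposition}
\begin{proof}
Let $p_n=abbb\,(ab)^na$ and $q_{m,n}=(abbb)^m\,abbbb\,(ab)^na$. Then
\[
 p_n\to_S p_{n+1}\qquad\text{and}\qquad q_{m,n+1}\to_S\cdot\to_S\cdot\to_R q_{m+1,n}.
\]
Since $p_0$ is a right-hand side, every $p_n$ is in $\ROC(U)$.
Applying (O1) with $aa\to\epsilon$ gives $bbb\,(ab)^na$.
Applying it again, with $abb\to abbba$ and $\ell_2=b$, gives $abbb\,abb\,(ab)^na$.
For $n\ge1$, this string rewrites to $q_{1,n-1}$.
Hence $q_{m,n}\in\ROC(U)$ for all $m\ge1$ and $n\ge0$.

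So the four steps in $p_k\to p_{k+1}$ and $q_{k,k+1}\to^3q_{k+1,k}$ are
simulated by rules of $\Btiled_T(U)$, and one of these rules is strict.
Count the occurrences of each tile.
Extending a run of at least $k$ copies of $abbb$ by one copy adds a fixed
vector $A\ge0$ to the counts, namely the four $k$-factors of $(abbb)^\omega$
that start in its first period.
Likewise, extending such a run of copies of $ab$ adds a fixed vector $B$.
Together, the four steps change the counts by $B+(A-B)=A\ge0$.
If none of their rules increases the weight, then none decreases it.
So these rules survive every removal.
\end{proof}

\section{Conclusion}

For non-duplicating systems, emission by the weak rules is the only obstacle to
using forward closures for relative termination.
For strings, it can be accounted for by one restricted closure rule, or by
feeding the closure from a copy of the weak rules.
In the second case, relative termination needs only the tiles that standard
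termination of $R\cup S$ needs.

Some questions remain open.
We have not implemented the method, and the results of Section~\ref{sec:bench}
were obtained by hand.
By the proof of Theorem~\ref{thm:exact}, emission can be expressed as a relative
termination problem, so it would be useful to have automatic criteria for it
beyond bounded depth.
Theorem~\ref{thm:layer} holds for all term rewrite systems, but our tiling of
terms requires left-linear rules and linear weak rules.
Example~\ref{ex:dup} shows that duplicating weak rules need a different choice
of strict rules.
Finally, we have not addressed the questions of~\cite{GHW20} on the relation
between different widths, and between tiling and match-bounds.

\begin{thebibliography}{THLW26}

\bibitem[Der81]{Der81}
N.~Dershowitz.
Termination of linear rewriting systems.
In \emph{ICALP 1981}, LNCS 115. Springer, 1981.

\bibitem[DM79]{DM79}
N.~Dershowitz and Z.~Manna.
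Proving termination with multiset orderings.
\emph{Communications of the ACM}, 22(8):465--476, 1979.

\bibitem[EVW10]{EVW10}
J.~Endrullis, R.~de Vrijer, and J.~Waldmann.
Local termination: theory and practice.
\emph{Logical Methods in Computer Science}, 6(3:20), 2010.

\bibitem[GHW20]{GHW20}
A.~Geser, D.~Hofbauer, and J.~Waldmann.
Sparse tiling through overlap closures for termination of string rewriting.
arXiv:2003.01696, 2020. Preliminary version in \emph{FSCD 2019}, LIPIcs 131, article 21.

\bibitem[GKM83]{GKM83}
J.~V. Guttag, D.~Kapur, and D.~R. Musser.
On proving uniform termination and restricted termination of rewriting systems.
\emph{SIAM Journal on Computing}, 12(1):189--214, 1983.

\bibitem[GZ99]{GZ99}
A.~Geser and H.~Zantema.
Non-looping string rewriting.
\emph{RAIRO Theoretical Informatics and Applications}, 33(3), 1999.

\bibitem[HW23]{HW23}
D.~Hofbauer and J.~Waldmann.
Old and new benchmarks for relative termination of string rewrite systems.
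arXiv:2307.14149, 2023.

\bibitem[INVY17]{INVY17}
J.~Iborra, N.~Nishida, G.~Vidal, and A.~Yamada.
Relative termination via dependency pairs.
\emph{Journal of Automated Reasoning}, 58:391--411, 2017.

\bibitem[KVG24]{KVG24}
J.-C. Kassing, G.~Vartanyan, and J.~Giesl.
A dependency pair framework for relative termination of term rewriting.
In \emph{IJCAR 2024}. arXiv:2404.15248.

\bibitem[SM08]{SM08}
C.~Sternagel and A.~Middeldorp.
Root-labeling.
In \emph{RTA 2008}, LNCS 5117. Springer, 2008.

\bibitem[THLW26]{THLW26}
R.~Thiemann, D.~Hofbauer, U.~Le~Huitouze, and J.~Waldmann.
New and formalized proofs for right-forward closures and core matrix interpretations.
In \emph{FSCD 2026}, LIPIcs 378, article 32.
Formalisation: Termination restricted to right-forward closures,
\emph{Archive of Formal Proofs}, 2026.

\bibitem[Toy87]{Toy87}
Y.~Toyama.
Counterexamples to termination for the direct sum of term rewriting systems.
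\emph{Information Processing Letters}, 25(3):141--143, 1987.

\bibitem[Zan95]{Zan95}
H.~Zantema.
Termination of term rewriting by semantic labelling.
\emph{Fundamenta Informaticae}, 24:89--105, 1995.

\end{thebibliography}

\end{document}
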